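\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
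\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem*{rem*}{Remark}

\title[Isotropic Fields and Singular Spectrum]{Isotropic Fields and the Singular Spectrum of Finite Rank Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liaw and Treil proved that the singular parts of the matrix spectral measures of rank $d$ perturbations $A+\bB\Gamma\bB^*$ are vector mutually singular. We replace this necessary condition by an exact description. Over any singular measure, the spectral densities of all the perturbations are obtained by intersecting one field of isotropic subspaces of $\C^{2d}$ with the graphs of the matrices $\Gamma$. We also determine exactly which fields occur.

It follows that the exceptional set in the Aronszajn--Donoghue theorem is a countable union of real algebraic sets, and we characterize the possible exceptional sets.

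Finally, we extend vector mutual singularity to arbitrary bounded perturbations. We prove that a compact $K\ge0$ has only countably many exceptional coupling constants, for every $A$ and every singular measure, if and only if $K$ is of trace class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Aronszajn \cite{Ar} and Donoghue \cite{Do}, two different members of a cyclic family of rank one perturbations have mutually singular singular parts. In the family of rank $d$ perturbations
\begin{equation}\label{family}
A_\Gamma=A+\bB\Gamma\bB^*,
\end{equation}
indexed by the set $H(d)$ of Hermitian $d\times d$ matrices, common singular spectrum does occur, and the problem is to describe it.

Restrictions on its multiplicity were found in \cite{Ho,Ma}. Simonov and Woracek \cite{SW} computed the multiplicity for operators on star graphs. They asked whether, for general finite rank perturbations, the singular continuous spectrum behaves like the point spectrum, and they called for a full higher-dimensional Aronszajn--Donoghue theory. Liaw and Treil \cite[Theorem 6.2]{LT} proved \emph{vector mutual singularity}: the densities of the singular parts of the matrix spectral measures of $A_{\Gamma_1}$ and $A_{\Gamma_2}$ have ranges orthogonal with respect to $\Gamma_1-\Gamma_2$. Liaw, Saksman and Treil \cite{LST} recently extended this to the trace class. Vector mutual singularity compares two operators at a time, and it never asserts that singular spectrum is present.

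For an eigenvalue $x$ much more is true. The pairs $(\bB^*f,u)$ with $(A-x)f+\bB u=0$ form a subspace $L\subset\C^d\oplus\C^d$, isotropic for the standard skew-Hermitian form. The eigenvectors of $A_\Gamma$ correspond to the vectors of $L$ lying in the graph of $\Gamma$.

Our main result, Theorem \ref{t:main}, says that the whole singular spectrum is organized in this way. For every singular measure $\nu$ there is a field of isotropic subspaces $L(x)$, independent of $\Gamma$, such that for every $\Gamma$
\[
\Ran\frac{\dd\bM^\Gamma}{\dd\nu}(x)=\{v:(v,\Gamma v)\in L(x)\}\qquad\nu\text{-a.e.}
\]
Here $\bM^\Gamma$ is the matrix spectral measure of $A_\Gamma$. A single field of quadratic forms on $L(x)$ gives the densities themselves. This answers the question of \cite{SW} for the families \eqref{family}, and the theorem of \cite{LT} is the isotropy of $L(x)$. The field also satisfies a singular integral estimate, and Theorem \ref{t:converse} shows that nothing else restricts it. Vector mutual singularity alone is not sufficient, see Example \ref{e:cantor}.

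Call $\Gamma$ \emph{exceptional} if the spectral measure of $A_\Gamma$ is not mutually singular with $\nu$. The exceptional set has measure zero \cite{LT}. Liaw, Treil and Volberg \cite{LTV} showed that its Hausdorff dimension is at most $d^2-1$, and noted that it was not known to be Borel. We prove that it is a countable union of real algebraic sets, obtain the sharp dimension bound $d^2-k^2$ for multiplicity $k$, and identify all possible exceptional sets (Theorem \ref{t:exc}). We also get a scalar Aronszajn--Donoghue theorem with no sign condition: if $\rank K=r$, a singular component shared by $r+1$ of the operators $A+tK$ is shared by all of them (Corollary \ref{c:line}).

Part of the method needs no restriction on the perturbation (Theorem \ref{t:general}). The algebraic description fails already in the trace class (Example \ref{e:indef}), but there is a sharp result of another kind. For $K\ge0$ it is proved in \cite{LST} that the exceptional set of the family $A+tK$ has measure zero, and that it is countable if $K$ is of trace class. Theorem \ref{t:sharp} shows that countability fails for \emph{every} compact $K\ge0$ outside the trace class, with a suitable $A$.

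\subsection{Plan of the paper}
Section \ref{s:setup} fixes notation and recalls the spaces of Cauchy transforms introduced by de Branges \cite{dB}. In Section \ref{s:adm} we define admissible sections, which play the role of the pairs $(\bB^*f,u)$ above. The structure theorem is proved in Section \ref{s:main}, and its converse in Section \ref{s:converse}. Section \ref{s:exc} treats the exceptional set. Section \ref{s:inf}, on perturbations of infinite rank, uses only Sections \ref{s:setup} and \ref{s:adm}.

\section{Perturbations and their spectral measures}\label{s:setup}

\subsection{Matrix-valued spectral measures}
Let $A$ be a self-adjoint operator in a separable Hilbert space $\cH$. In the \emph{finite rank case}, $\cD=\C^d$ and $\bB:\cD\to\cH$ is injective and bounded, or only form bounded as in \cite{LT}. In Sections \ref{s:setup}, \ref{s:adm} and \ref{s:inf} we also allow any separable Hilbert space $\cD$ and any bounded $\bB:\cD\to\cH$. The operators $\Gamma$ on $\cD$ are always bounded and self-adjoint.

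Write $\cC\tau(z)=\int(t-z)^{-1}\dd\tau(t)$, $z\in\C\setminus\R$, and define the positive operator-valued measures $\bM^\Gamma$ by
\[
F_\Gamma(z):=\bB^*(A_\Gamma-z)^{-1}\bB=\cC\bM^\Gamma(z).
\]
We omit the index $\Gamma=0$. The resolvent identity gives $F-F_\Gamma=F\Gamma F_\Gamma=F_\Gamma\Gamma F$. Hence $\bI+F\Gamma$ is invertible, with inverse $\bI-F_\Gamma\Gamma$, and
\begin{equation}\label{AK}
F_\Gamma=(\bI+F\Gamma)^{-1}F,
\end{equation}
cf.\ \cite[Lemma 3.1]{LT}. The cyclic subspace generated by $\Ran\bB$ is the same for all $A_\Gamma$, and we always restrict the operators to it. If $\cD=\C^d$, or if $\bB$ is Hilbert--Schmidt, then $\mu^\Gamma:=\tr\bM^\Gamma$ is a scalar spectral measure of $A_\Gamma$.

Throughout, $\nu$ is a finite positive measure on $\R$, singular with respect to Lebesgue measure, and ``a.e.'' refers to $\nu$. In the two cases just mentioned, $W_\Gamma$ denotes the density of the part of $\bM^\Gamma$ that is absolutely continuous with respect to $\nu$. The spectral multiplicity of the corresponding part of $A_\Gamma$ is $\rank W_\Gamma(x)$. For a matrix $W\ge0$, we write $W^{-1}$ for the inverse of $W$ on $\Ran W$.

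\subsection{Spaces of Cauchy transforms}
Let $\cL(\bM)$ be the Hilbert space of $\cD$-valued functions on $\C\setminus\R$ with the reproducing kernel
\[
k_{\bM}(z,\zeta)=\int\frac{\dd\bM(t)}{(t-z)(t-\bar\zeta)}=\frac{F(z)-F(\bar\zeta)}{z-\bar\zeta}.
\]
The map $g\mapsto\cC(\bM g)$ is unitary from $L^2(\bM)$ onto $\cL(\bM)$, since it sends $(t-\bar\zeta)^{-1}c$ to $k_\bM(\cdot,\zeta)c$. It carries multiplication by $(t-\zeta)^{-1}$ to the operator
\[
R_\zeta h(z)=\frac{h(z)-h(\zeta)}{z-\zeta},
\]
so $R_\zeta^*=R_{\bar\zeta}$. By \eqref{AK},
\[
k_{\bM}(z,\zeta)=(\bI+F(z)\Gamma)\,k_{\bM^\Gamma}(z,\zeta)\,(\bI+F(\zeta)\Gamma)^*.
\]
Therefore
\begin{equation}\label{unitary}
h\mapsto(\bI+F\Gamma)h\quad\text{is unitary from }\cL(\bM^\Gamma)\text{ onto }\cL(\bM).
\end{equation}

\section{Admissible sections and vector mutual singularity}\label{s:adm}

We begin with a statement valid for all bounded perturbations. In that generality $\bM^\Gamma$ need not have a density, so we use the measures of rank one that it dominates.

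\begin{theo}\label{t:general}
Let $v_j\in L^2(\nu;\cD)$ satisfy $v_jv_j^*\nu\le\bM^{\Gamma_j}$ for $j=1,\dots,n$.
\begin{enumerate}
\item $((\Gamma_j-\Gamma_k)v_j(x),v_k(x))=0$ a.e., for all $j,k$.
\item If $v=\sum v_j$ and $\Gamma v=\sum\Gamma_jv_j$ a.e., then $vv^*\nu\le n^2\bM^\Gamma$.
\end{enumerate}
\end{theo}

For Hilbert--Schmidt $\bB$ one can take $v_j=W_{\Gamma_j}^{1/2}c_j$ with unit vectors $c_j$. Then (i) gives the vector mutual singularity of \cite{LT,LST}. Statement (ii) goes in the opposite direction, since it produces singular spectrum of $A_\Gamma$ from that of other operators.

Equip $\cD\oplus\cD$ with the form
\[
\omega\bigl((v_1,u_1),(v_2,u_2)\bigr)=(v_1,u_2)-(u_1,v_2).
\]
Thus $\omega(a,b)=(Ja,b)$, where $J(v,u)=(-u,v)$. A subspace is \emph{isotropic} if $\omega$ vanishes on it. An example is the graph $\cG_\Gamma=\{(v,\Gamma v):v\in\cD\}$. For $\ell=(v,u)\in L^1(\nu;\cD\oplus\cD)$ put
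\[
\cT\ell=\cC(v\nu)+F\,\cC(u\nu).
\]

\begin{defn}
A function $\ell\in L^2(\nu;\cD\oplus\cD)$ is an \emph{admissible section} if $f\mapsto\cT(f\ell)$ is a bounded operator from $L^2(\nu)$ to $\cL(\bM)$. We denote the norm of this operator by $[\ell]$.
\end{defn}

The point of the definition is that it is linear in $\ell$ and does not mention $\Gamma$.

\begin{lem}\label{l:graph}
Let $v\in L^2(\nu;\cD)$. The section $(v,\Gamma v)$ is admissible with $[(v,\Gamma v)]\le C$ if and only if $vv^*\nu\le C^2\bM^\Gamma$.

If $\cD=\C^d$, this means that $v\in\Ran W_\Gamma$ and $(W_\Gamma^{-1}v,v)\le C^2$ a.e. In that case
\begin{equation}\label{norm}
\|\cT(v,\Gamma v)\|^2_{\cL(\bM)}=\int(W_\Gamma^{-1}v,v)\,\dd\nu .
\end{equation}
\end{lem}

\begin{proof}
We have $\cT(fv,f\Gamma v)=(\bI+F\Gamma)\cC(fv\nu)$. So by \eqref{unitary} we are asking whether $f\mapsto\cC(fv\nu)$ maps $L^2(\nu)$ into $\cL(\bM^\Gamma)$ with norm at most $C$. The range of this map, with the quotient norm, has the reproducing kernel $k_{vv^*\nu}$. By the inclusion theorem for reproducing kernel spaces, our condition is the positivity of the kernel $C^2k_{\bM^\Gamma}-k_{vv^*\nu}$. This kernel is positive if the measure $C^2\bM^\Gamma-vv^*\nu$ is. The converse follows from the Stieltjes inversion formula applied on the diagonal $z=\zeta$.

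If $\cD=\C^d$, the inequality between measures is the matrix inequality $vv^*\le C^2W_\Gamma$ a.e., which is equivalent to the stated condition. Choose a Borel set carrying $\nu$ on which $\bM^\Gamma=W_\Gamma\nu$. Let $g=W_\Gamma^{-1}v$ on this set and $g=0$ off it. Then $v\nu=\bM^\Gamma g$, and both sides of \eqref{norm} equal $\|g\|^2_{L^2(\bM^\Gamma)}$.
\end{proof}

The next lemma is a version of a standard identity in de Branges spaces.

\begin{lem}\label{l:green}
For $j=1,2$ let $\ell_j$ and $x\ell_j$ be integrable, and let $\cT\ell_j$ and $\cT(x\ell_j)$ belong to $\cL(\bM)$. Then
\begin{equation}\label{green}
(\cT\ell_1,\cT(x\ell_2))-(\cT(x\ell_1),\cT\ell_2)=\omega\Bigl(\int\ell_1\,\dd\nu,\int\ell_2\,\dd\nu\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $h_1=\cT((x-i)\ell_1)$, $h_2=\cT((x+i)\ell_2)$ and $(a_j,b_j)=\int\ell_j\,\dd\nu$. The definition of $\cT$ gives
\begin{align*}
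h_1(i)&=a_1+F(i)b_1, & \cT\ell_1&=R_ih_1-k_\bM(\cdot,-i)b_1,\\
h_2(-i)&=a_2+F(-i)b_2, & \cT\ell_2&=R_{-i}h_2-k_\bM(\cdot,i)b_2.
\end{align*}
The left side of \eqref{green} equals $(\cT\ell_1,h_2)-(h_1,\cT\ell_2)$. Since $R_i^*=R_{-i}$, this is $(h_1(i),b_2)-(b_1,h_2(-i))$. The terms containing $F$ cancel, and $(a_1,b_2)-(b_1,a_2)$ remains.
\end{proof}

Let $\ell_1,\ell_2$ be admissible, and let $f,g\in L^2(\nu)$ be supported in a bounded interval $I$. In \eqref{green} we may replace $x$ by $x-c$, where $c$ is the center of $I$. This yields
\begin{equation}\label{local}
\Bigl|\omega\Bigl(\int f\ell_1\,\dd\nu,\int g\ell_2\,\dd\nu\Bigr)\Bigr|\le[\ell_1][\ell_2]\,|I|\,\|f\|\,\|g\|.
\end{equation}

\begin{lem}\label{l:iso}
If $\ell_1,\ell_2$ are admissible, then $\omega(\ell_1(x),\ell_2(x))=0$ a.e.
\end{lem}

\begin{proof}
In \eqref{local} take $f=g=\1_I/\nu(I)$, and let the dyadic interval $I$ shrink to $x$. For a.e.\ $x$ the left side tends to $|\omega(\ell_1(x),\ell_2(x))|$, by martingale convergence. The right side is $[\ell_1][\ell_2]|I|/\nu(I)$, which tends to $0$ a.e.\ because $\nu$ is singular.
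\end{proof}

\begin{rem*}
Lemma \ref{l:iso} is an instance of a known principle: the kernel of a small commutator vanishes on the diagonal over a singular measure. See Kapustin \cite[Theorem 6.1]{Ka}.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{t:general}]
By Lemma \ref{l:graph} the sections $\ell_j=(v_j,\Gamma_jv_j)$ are admissible with $[\ell_j]\le1$. Statement (i) is then Lemma \ref{l:iso}. In (ii) we have $(v,\Gamma v)=\sum\ell_j$, so $[(v,\Gamma v)]\le n$, and Lemma \ref{l:graph} applies again.
\end{proof}

\section{Structure theorem}\label{s:main}

In Sections \ref{s:main}--\ref{s:exc} we are in the finite rank case. A \emph{field} is a family of subspaces $L(x)\subset\C^{2d}$ whose orthogonal projections $\Pi(x)$ depend measurably on $x$. Isotropy of $L(x)$ means that $\Pi(x)J\Pi(x)=0$.

\begin{defn}
A field of isotropic subspaces is \emph{Cauchy bounded} if, for some measurable $w:\R\to(0,1]$, the integral operators on $L^2(\nu;\C^{2d})$ with the kernels
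\begin{equation}\label{kernel}
\frac{w(s)\,\Pi(s)J\Pi(t)\,w(t)}{s-t+i\e},\qquad\e>0,
\end{equation}
are uniformly bounded.
\end{defn}

\begin{theo}\label{t:main}
Let $\nu$ be a finite singular measure. There exist a Cauchy bounded field of isotropic subspaces $L(x)\subset\C^{2d}$ and a measurable family of non-negative quadratic forms $q_x$ on $L(x)$ with the following property. For every $\Gamma\in H(d)$ and $\nu$-a.e.\ $x$,
\begin{align}
\Ran W_\Gamma(x)&=\{v\in\C^d:(v,\Gamma v)\in L(x)\},\label{range}\\
(W_\Gamma(x)^{-1}v,v)&=q_x(v,\Gamma v)\qquad\text{for all }v\in\Ran W_\Gamma(x).\label{form}
\end{align}
In particular, the spectral multiplicity of $A_\Gamma$ at $x$ is $\dim(L(x)\cap\cG_\Gamma)$ for $\nu$-a.e.\ $x$.
\end{theo}

\begin{rem*}
Formulas \eqref{range} and \eqref{form} determine $W_\Gamma$. The null set may depend on $\Gamma$, but $L$ and $q$ do not. If $\nu$ is equivalent to the singular part of $\mu+\mu^\Gamma$, then \eqref{range} and isotropy give $\Ran W_0(x)\perp\Gamma\Ran W_\Gamma(x)$, which is \cite[Theorem 6.2]{LT}.
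\end{rem*}

\subsection{Cauchy boundedness and commutators}
Given a field $L$ and a weight $w$, let $\cX$ be the space of those $\ell\in L^2(\nu;\C^{2d})$ for which $\ell(x)\in L(x)$ a.e. Let $M_x$ be multiplication by the independent variable in $\cX$, and put $S\ell=\int w\ell\,\dd\nu$.

\begin{lem}\label{l:comm}
The operators with the kernels \eqref{kernel} are uniformly bounded if and only if there is a bounded $G=G^*$ on $\cX$ such that
\begin{equation}\label{comm}
(G\ell_1,M_x\ell_2)-(GM_x\ell_1,\ell_2)=\omega(S\ell_1,S\ell_2)
\end{equation}
for all $\ell_1,\ell_2$ in the domain of $M_x$.
\end{lem}

\begin{proof}
Identity \eqref{comm} says that $M_xG-GM_x=\Omega$, where $\Omega=S^*JS$. The kernel of $\Omega$ is the numerator in \eqref{kernel}. Let $G_\e$ be the operator with the kernel \eqref{kernel}; it maps $\cX$ to $\cX$ and vanishes on $\cX^\perp$.

Given $G$, we average as in \cite[Section 6]{LT}. The function $G(a)=e^{iaM_x}Ge^{-iaM_x}$ has the derivative $ie^{iaM_x}\Omega e^{-iaM_x}$. Hence
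\[
G_\e=-\int_0^\infty e^{-\e a}G'(a)\,\dd a=G-\e\int_0^\infty e^{-\e a}G(a)\,\dd a,
\]
and $\|G_\e\|\le2\|G\|$.

Conversely, $M_xG_\e-G_\e M_x=\Omega-i\e G_\e$. So any weak limit point of $G_\e$, $\e\to0$, satisfies \eqref{comm}. Since $\Omega^*=-\Omega$, so does its real part.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Choose a sequence $(\ell_j)$ of admissible sections that is dense, in the norm of $L^2(\nu;\C^{2d})$, in the set of all admissible sections. Let $L(x)$ be the span of the vectors $\ell_j(x)$. By Lemma \ref{l:iso} it is isotropic a.e.; on the remaining null set put $L(x)=\{0\}$. Since $L(x)$ is closed, every admissible section takes values in $L(x)$ a.e.

\emph{The weight.} Split $\R$ into countably many Borel sets $X_n$ such that, on each $X_n$, a fixed finite subfamily of $(\ell_j)$ is a basis of $L(x)$ with Gram matrix uniformly bounded below. Any $\ell\in\cX$ supported in $X_n$ is a combination of these sections, with coefficients whose $L^2(\nu)$ norms are at most a constant times $\|\ell\|$. Therefore $\|\cT\ell\|_{\cL(\bM)}\le C_n\|\ell\|$ for such $\ell$. Put $w=2^{-n}(1+C_n)^{-1}$ on $X_n$. Then
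\[
T:\cX\to\cL(\bM),\qquad T\ell=\cT(w\ell),
\]
is bounded. In particular, $w\ell$ is admissible for every bounded $\ell\in\cX$. By Lemma \ref{l:green} the operator $G=T^*T$ satisfies \eqref{comm}, so $L$ is Cauchy bounded.

\emph{The ranges.} Fix $\Gamma$, and let $V(x)$ be the right side of \eqref{range}. If $v$ is a column of the orthogonal projection onto $V(x)$, then $(wv,\Gamma wv)$ is admissible. So $v\in\Ran W_\Gamma$ a.e., by Lemma \ref{l:graph}. Conversely, let $v$ be a column of $(1+\|W_\Gamma\|)^{-1/2}W_\Gamma^{1/2}$. Then $v$ is bounded and $vv^*\le W_\Gamma$. So $(v,\Gamma v)$ is admissible, and $v(x)\in V(x)$ a.e. This proves \eqref{range}.

\emph{The forms.} Let $G_n=\sum_I\1_IG\1_I$, the sum being over the dyadic intervals of length $2^{-n}$. Then $0\le G_n\le\|G\|$, so a subsequence converges in the weak operator topology. The limit commutes with $\1_I$ for every dyadic $I$. Hence it is multiplication by a bounded measurable family of operators $g(x)\ge0$ on $L(x)$. Define
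\[
q_x(\xi)=w(x)^{-2}(g(x)\xi,\xi).
\]
No $\Gamma$ was used in this definition.

Now fix $\Gamma$, and let $\ell=(v,\Gamma v)\in\cX$ be bounded. By \eqref{norm}, for every $n$,
\[
(G_n\ell,\ell)=\sum_I\|\cT(\1_Iw\ell)\|^2=\int w^2(W_\Gamma^{-1}v,v)\,\dd\nu .
\]
Passing to the limit, we see that the last integral equals $\int w^2q_x(\ell(x))\,\dd\nu$. The same holds for $\1_X\ell$ with any Borel set $X$, so the integrands agree a.e. To get \eqref{form}, take for $v(x)$ the projections onto $V(x)$ of the vectors from a countable dense subset of $\C^d$. \qed

\subsection{Vector mutual singularity is not sufficient}
\begin{ex}\label{e:cantor}
Let $d=2$, and let $\nu$ be the standard Cantor measure. Fix $2/3<\rho<1$ and put $\varphi(x)=\sum_{k\ge1}\theta_k(x)\rho^k$, where $\theta_k(x)=\pm1$ according as the $k$th ternary digit of $x$ is $2$ or $0$. The functions $v_1=(1,\varphi)$ and $v_2=(-\varphi,1)$ are pointwise orthogonal. Nevertheless, for no $A$ and $\bB$ do we have $v_1\in\Ran W_0$ and $v_2\in\Ran W_{\bI}$ a.e.

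Otherwise $\1_X(v_1,0)$ and $\1_X(v_2,v_2)$ would be admissible for some $X$ with $\nu(X)>0$. Let $I$ be the Cantor interval of generation $n$ containing a density point of $X$, and let $I_\pm$ be its two children. Then \eqref{local} gives
\[
\Bigl|\int_{I_+\cap X}\int_{I_-\cap X}(\varphi(t)-\varphi(s))\,\dd\nu(s)\,\dd\nu(t)\Bigr|\le C\,6^{-n}.
\]
The oscillation of $\varphi$ on $I$ is $O(\rho^n)$, so the left side is $(2+o(1))(\rho/4)^{n+1}$. This contradicts $\rho>2/3$.
\end{ex}

\section{Realization theorem}\label{s:converse}

\begin{theo}\label{t:converse}
Let $\nu$ be a finite singular measure, and let $L$ be a Cauchy bounded field of isotropic subspaces of $\C^{2d}$. Then there exist a self-adjoint $A$ and a bounded injective $\bB$ such that, for every $\Gamma\in H(d)$, the singular part of $\bM^\Gamma$ equals $W_\Gamma\nu$ and \eqref{range} holds a.e.
\end{theo}

\begin{rem*}
Theorems \ref{t:main} and \ref{t:converse} together describe exactly the possible families $(\Ran W_\Gamma)_{\Gamma\in H(d)}$. We do not prescribe the forms $q_x$, and the operators constructed below also have absolutely continuous spectrum. The use of $G$ as a Gram operator is borrowed from the abstract interpolation problem of \cite{KKY}.
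\end{rem*}

\begin{proof}
Take $G$ from Lemma \ref{l:comm}. Adding a constant, we may assume that $G\ge\bI$. Let $\cH_0$ be $\cX$ with the inner product $(G\,\cdot,\cdot)$, and let $\sharp$ denote adjoints taken in $\cH_0$. Write $S\ell=(S_1\ell,S_2\ell)\in\C^d\oplus\C^d$. By \eqref{comm} the operator $A_0=M_x-S_1^\sharp S_2$ is symmetric in $\cH_0$. It is a bounded perturbation of $M_x$, so $A_0\pm iy$ is invertible for large $y$. Thus $A_0$ is self-adjoint.

Let $A_1$ be multiplication by $t$ in $\cH_1=L^2(\pi^{-1}(1+t^2)^{-1}\dd t;\C^d)$, and let $\bB_1$ embed $\C^d$ as the constants. Then $\bB_1^*(A_1-z)^{-1}\bB_1=-(z+i)^{-1}\bI$ for $\im z>0$. In $\cH_0\oplus\cH_1$ define
\[
A=\begin{pmatrix}A_0&-S_2^\sharp\bB_1^*\\-\bB_1S_2&A_1\end{pmatrix},\qquad
\bB=\begin{pmatrix}S_1^\sharp\\ \bB_1\end{pmatrix}.
\]
Fix $\Gamma$, and put $Y=S_2-\Gamma S_1$, $D_0=M_x-S_1^\sharp Y$ and $D_1=A_1+\bB_1\Gamma\bB_1^*$. Then
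\[
A_\Gamma=D-\bC\begin{pmatrix}0&\bI\\ \bI&0\end{pmatrix}\bC^*,\qquad D=D_0\oplus D_1,\quad\bC=Y^\sharp\oplus\bB_1 .
\]
We claim that the singular subspace $\cH_{\rm s}$ of $A_\Gamma$ is
\[
\cX_\Gamma=\{\ell\in\cX:\ell(x)\in\cG_\Gamma\text{ a.e.}\}.
\]

The space $\cX_\Gamma$ lies in $\ker Y$ and is invariant under $(M_x-z)^{-1}$. So $(A_\Gamma-z)^{-1}=(M_x-z)^{-1}$ on $\cX_\Gamma$. Thus $\cX_\Gamma$ reduces $A_\Gamma$, the spectral projections act on it as multiplication by indicators, and $\cX_\Gamma\subset\cH_{\rm s}$.

For the opposite inclusion, let $\im z>0$ and write $\bC^*(D-z)^{-1}\bC=\Phi\oplus\Psi$. Then $\im\Phi\ge0$ and $\Psi^{-1}=\Gamma-(z+i)\bI$. Hence $Z=(\Psi^{-1}-\Phi)^{-1}$ has norm at most $1$. By \eqref{AK},
\[
\bC^*(A_\Gamma-z)^{-1}\bC=\begin{pmatrix}\bI&-\Phi\\-\Psi&\bI\end{pmatrix}^{-1}\begin{pmatrix}\Phi&0\\0&\Psi\end{pmatrix}.
\]
The diagonal blocks of this matrix are $\Psi^{-1}Z\Psi^{-1}-\Psi^{-1}$ and $Z$. Both are bounded on bounded subsets of the upper half-plane. Therefore $\Ran\bC$ lies in the absolutely continuous subspace of $A_\Gamma$, and $\bC^*$ vanishes on $\cH_{\rm s}$.

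Let $h=\ell\oplus h_1\in\cH_{\rm s}$, with $\ell=(v,u)$. For non-real $z$ the vector $(A_\Gamma-z)^{-1}h$ lies in $\cH_{\rm s}\subset\ker\bC^*$, so it equals $(D-z)^{-1}h$. Thus
\[
\bB_1^*(D_1-z)^{-1}h_1=0,\qquad Y(D_0-z)^{-1}\ell=0.
\]
The first identity gives $h_1=0$, since $\Ran\bB_1$ is cyclic for $D_1$. The second gives $(D_0-z)^{-1}\ell=(M_x-z)^{-1}\ell$, and then $\cC(w(u-\Gamma v)\nu)=0$. So $\ell\in\cX_\Gamma$, and the claim is proved.

Multiplications by indicators are orthogonal projections in $\cX_\Gamma\subset\cH_0$. Hence the compression of $G$ to $\cX_\Gamma$ is multiplication by a family of operators $g_\Gamma(x)\ge\bI$ on $L(x)\cap\cG_\Gamma$. Let $P_x:L(x)\cap\cG_\Gamma\to\C^d$ be the map $(v,u)\mapsto v$. On $\cX_\Gamma$ we have $\bB^*\ell=\int wP_x\ell\,\dd\nu$, so the projection of $\bB c$ onto $\cX_\Gamma$ is $wg_\Gamma^{-1}P_x^*c$. The singular part of $\bM^\Gamma$ is therefore $w^2P_xg_\Gamma^{-1}P_x^*\,\nu$. Its density has range $\Ran P_x$, which is \eqref{range}.
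\end{proof}

\section{The exceptional set}\label{s:exc}

For $1\le k\le d$ let $E_k$ be the set of all $\Gamma\in H(d)$ such that $\rank W_\Gamma\ge k$ on a set of positive $\nu$-measure. Thus $E_1=\{\Gamma:\mu^\Gamma\not\perp\nu\}$ is the exceptional set.

Identifying subspaces with orthogonal projections, we regard the set $\cI$ of isotropic subspaces of $\C^{2d}$ as a real algebraic set. For $L\in\cI$ with projection $\Pi$, put
\begin{equation}\label{schubert}
\Sigma_k(L)=\{\Gamma:\dim(L\cap\cG_\Gamma)\ge k\}=\Bigl\{\Gamma:\rank\,(\bI-\Pi)\binom{\bI}{\Gamma}\le d-k\Bigr\}.
\end{equation}
The last condition is a system of polynomial equations in $(\Pi,\Gamma)$.

\begin{theo}\label{t:exc}
\
\begin{enumerate}
\item $E_k$ is a countable union of real algebraic sets of dimension at most $d^2-k^2$. This bound is attained.
\item Let $\nu\ne0$ have no atoms. A set $E\subset H(d)$ is the exceptional set for some $A$ and $\bB$ if and only if
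\begin{equation}\label{exc}
E=\bigcup_n\bigcap_{t\in\R}\Sigma_1(\Lambda_n(t))
\end{equation}
for an at most countable family of real analytic curves $\Lambda_n:\R\to\cI$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Let $\sigma$ be the image of $\nu$ under the map $x\mapsto L(x)$ of Theorem \ref{t:main}. Call an algebraic set $Z\subset\cI$ \emph{minimal} if $\sigma(Z)>0$ and all proper algebraic subsets of $Z$ are $\sigma$-null. Decreasing sequences of algebraic sets stabilize, so every algebraic set of positive measure contains a minimal one. Distinct minimal sets meet in a null set, so they form an at most countable family $(Z_n)$.

By Theorem \ref{t:main}, $\Gamma\in E_k$ if and only if the algebraic set $\{L\in\cI:\Gamma\in\Sigma_k(L)\}$ has positive measure, that is, contains some $Z_n$. Hence
\begin{equation}\label{union}
E_k=\bigcup_n\bigcap_{L\in Z_n}\Sigma_k(L),
\end{equation}
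and each of these intersections is algebraic.

It remains to bound the dimension of $\Sigma_k(L)$. On an isotropic $L$ we have $\|u+iv\|=\|u-iv\|$, so the map $u+iv\mapsto u-iv$, $(v,u)\in L$, extends to a unitary matrix $U_0$. The Cayley transform $U_\Gamma=(\Gamma-i)(\Gamma+i)^{-1}$ maps $H(d)$ diffeomorphically onto an open subset of the unitary group. If $\Gamma\in\Sigma_k(L)$, then $1$ is an eigenvalue of $U_0^*U_\Gamma$ of some multiplicity $j\ge k$. For a given $j$, such unitary matrices form a manifold of dimension $2j(d-j)+(d-j)^2=d^2-j^2$. This proves the bound. It is attained for $A=0$ and $\bB=\bI$ in $\C^d$, with $\nu=\delta_0$.

(ii) A minimal set $Z_n$ is irreducible. If its dimension is $r$, then near a nonsingular point it is an $r$-dimensional analytic manifold, and its proper algebraic subsets have smaller dimension \cite[Chapters 2, 3]{BCR}. Take an analytic parametrization $\psi:(-2,2)^r\to Z_n$ of a piece of this manifold, and put
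\[
\Lambda_n(t)=\psi(\cos\theta_1t,\dots,\cos\theta_rt)
\]
with rationally independent $\theta_j$. This curve is dense in $\psi([-1,1]^r)$, so any algebraic set containing it contains $Z_n$. Thus \eqref{union} gives \eqref{exc}.

Conversely, let $E$ be given by \eqref{exc}. Choose disjoint compact sets $X_n$ with $\nu(X_n)>0$. Put $L(x)=\Lambda_n(x)$ on $X_n$, and $L(x)=\{0\}$ elsewhere. There are constants $c_{mn}\ge1$ such that
\[
\|\Pi(s)J\Pi(t)\|\le c_{mn}|s-t|,\qquad s\in X_m,\ t\in X_n.
\]
For $m\ne n$ this holds because the sets are separated. For $m=n$ it holds because $\Pi(s)J\Pi(s)=0$ and $\Lambda_n$ is smooth. If $w=1/\max_{j,k\le n}c_{jk}$ on $X_n$, the kernels \eqref{kernel} are bounded by $1$. So $L$ is Cauchy bounded.

For the pair $A,\bB$ given by Theorem \ref{t:converse}, $\Gamma$ is exceptional if and only if, for some $n$, we have $\Gamma\in\Sigma_1(\Lambda_n(t))$ on a subset of $X_n$ of positive measure. Such a subset is uncountable, so by analyticity the inclusion then holds for all $t$.
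\end{proof}

\begin{cor}\label{c:line}
Let $\Gamma(t)=\Gamma_0+t\Gamma_1$, where $\Gamma_0,\Gamma_1\in H(d)$ are arbitrary, and let $r=\rank\Gamma_1$.
\begin{enumerate}
\item If $\nu\ll\mu^{\Gamma(t)}$ for $r+1$ values of $t$, then $\nu\ll\mu^{\Gamma(t)}$ for all $t\in\R$.
\item The set $\{t:\mu^{\Gamma(t)}\not\perp\nu\}$ is either at most countable or all of $\R$. This also holds for any real analytic curve $\Gamma:\R\to H(d)$.
\end{enumerate}
\end{cor}

\begin{proof}
The relation $\nu\ll\mu^\Gamma$ means that $\Gamma\in\Sigma_1(L(x))$ a.e. The minors of the matrix in \eqref{schubert}, with $\Gamma=\Gamma(t)$, are polynomials in $t$ of degree at most $r$. If they vanish at $r+1$ points, they vanish identically. This proves (i).

For (ii), note that each algebraic set in \eqref{union} either contains the curve or meets it for a discrete set of $t$.
\end{proof}

The number $r+1$ is optimal, as $A=\operatorname{diag}(1,\dots,r)$, $\bB=\Gamma_1=\bI$, $\Gamma_0=0$, $\nu=\delta_0$ shows.

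\section{Perturbations of infinite rank}\label{s:inf}

For a family $A+\sum t_jK_j$ we call $(t_j)$ exceptional if the scalar spectral measure of this operator is not mutually singular with $\nu$. As before, the operator is restricted to the cyclic subspace generated by the ranges of the $K_j$.

\subsection{Trace class perturbations}
It is asked in \cite[Section 1.1]{LST} whether the exceptional set of $A+tK$ remains null, or countable, without the assumption $K\ge0$. It does not.

\begin{ex}\label{e:indef}
In $\C^3$ let $A=e_1e_3^*+e_3e_1^*$ and $K=e_1e_2^*+e_2e_1^*$. Then $\Ran K$ is cyclic and $(A+tK)(e_2-te_3)=0$. So for $\nu=\delta_0$ every $t$ is exceptional. By Corollary \ref{c:line}, this is the only way in which countability can fail in finite rank.

In the trace class there are other ways. Let $U$ be the unilateral shift on $\ell^2$, let $Q>0$ be injective and of trace class, and let
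\[
A=\begin{pmatrix}0&UQ\\QU^*&0\end{pmatrix},\qquad K=\begin{pmatrix}0&Q\\Q&0\end{pmatrix}.
\]
The operator $U+t$ is always injective, while $U^*+t$ has a kernel exactly when $|t|<1$. So the exceptional set for $\delta_0$ is $(-1,1)$. Thus Corollary \ref{c:line} and the algebraicity in Theorem \ref{t:exc} do not extend to the trace class.
\end{ex}

For positive perturbations, Theorem \ref{t:general} and the separability argument of \cite{LT,LTV} give the following. The case $n=1$ is \cite[Theorem 1.2]{LST}. For $n>1$ it strengthens the bound $n-1$ on the Hausdorff dimension in \cite[Theorems 1.5, 1.6]{LST}.

\begin{prop}\label{p:trace}
Let $K_1,\dots,K_n\ge0$ be of trace class. The exceptional set of the family $A+\sum t_jK_j$ is covered by countably many Lipschitz hypersurfaces in $\R^n$ (points, if $n=1$).
\end{prop}

\begin{proof}
Let $\bB=(\sum K_j)^{1/2}$, so that $K_j=\bB\Gamma_j\bB$ with $0\le\Gamma_j\le\bI$. After a linear change of parameters the family is $A_\Gamma$ with $\Gamma=s\bI+\sum_{j<n}s_j\Gamma_j$. For each exceptional $\Gamma$ we have $W_\Gamma\ne0$. Normalizing a suitable $W_\Gamma^{1/2}c$, we get a unit vector $v_\Gamma\in L^2(\nu;\cH)$ with $v_\Gamma v_\Gamma^*\nu\le C_\Gamma\bM^\Gamma$.

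By separability, the exceptional set splits into countably many classes, within each of which $|(v_\Gamma,v_{\Gamma'})_{L^2}|\ge1/2$. Integrating Theorem \ref{t:general}(i), we get $|s-s'|\le2\sum|s_j-s_j'|$ within a class. So each class lies in a Lipschitz graph.
\end{proof}

\begin{theo}\label{t:sharp}
Let $K\ge0$ be compact. The exceptional set of $A+tK$ is at most countable for all $A$ and $\nu$ if and only if $K$ is of trace class. If $\tr K=\infty$, there exist a bounded $A$, a singular $\nu\ne0$ and a Cantor set $T$ such that $\nu$ is absolutely continuous with respect to the spectral measure of $A+tK$ for every $t\in T$.
\end{theo}

By Proposition \ref{p:trace} only the last sentence needs proof. We will construct $A$ in steps, each of which doubles the number of parameters that share the same eigenvalues.

\subsection{A model and its refinements}
Let $e_0,e_1,\dots$ be orthonormal eigenvectors of $K$ with eigenvalues $\lambda_j>0$, where $\lambda_j\to0$ and $\sum\lambda_j=\infty$. For bounded real $a_j$ and summable $b_j\ge0$ put
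\[
A=\sum_{j\ge1}\bigl(a_je_je_j^*+\sqrt{b_j}\,(e_je_0^*+e_0e_j^*)\bigr).
\]
By the Schur complement formula, the spectral measure $\rho^t$ of $e_0$ for $A+tK$ satisfies $\cC\rho^t(z)=-1/h(z,t)$, where
\begin{equation}\label{h}
h(z,t)=z-t\lambda_0+\sum_{j\ge1}\frac{b_j}{a_j+t\lambda_j-z}.
\end{equation}
Call $h$ \emph{finite} if only finitely many $b_j$ are non-zero, and call an index $j\ge1$ \emph{unused} if $b_j=0$. By a \emph{zero} of such a finite sum we mean a real zero at which no denominator vanishes. A zero $P=(x,t)$ of $h$ gives an atom of $\rho^t$ at $x$, of \emph{mass} $m(P)=1/h_x(P)$. Its \emph{velocity} is $\kappa(P)=-h_t(P)/h_x(P)>0$.

\begin{lem}\label{l:blow}
Let $h$ be finite, and let $P=(x_P,t_P)$ run over a finite set of its zeros. Let $J_P$ be disjoint finite sets of unused indices, and let $Z_P$ be a finite set of zeros of
\[
H_P(\xi,\tau)=\xi-\kappa(P)\tau+\sum_{j\in J_P}\frac{\beta_j}{\alpha_j+\lambda_j\tau-\xi},\qquad\beta_j>0,\ \alpha_j\in\R .
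\]
Assume that
\begin{itemize}
\item[(a)] the matrix $\bigl((\alpha_j+\lambda_j\tau-\xi)^{-1}\bigr)$, $(\xi,\tau)\in Z_P$, $j\in J_P$, has rank $|Z_P|$;
\item[(b)] $x_{P'}-x_P\ne\lambda_j(t_{P'}-t_P)$ whenever $P'\ne P$ and $j\in J_P$.
\end{itemize}
Then for all small $\delta>0$ one can add to $h$ terms with $j\in J_P$, $a_j=x_P-t_P\lambda_j+\delta\alpha_j$ and $b_j=O(\delta^2)$, so that all points $P+\delta\zeta$, $\zeta\in Z_P$, are zeros of the new function $\tilde h$. Moreover,
\[
m(P)\nabla\tilde h(P+\delta\zeta)\to\nabla H_P(\zeta)\qquad\text{as }\delta\to0 .
\]
\end{lem}

\begin{proof}
Put $b_j=\delta^2y_j/m(P)$ for $j\in J_P$, and let $\zeta=(\xi,\tau)$. By (b), the terms attached to the other points $P'$ are $O(\delta^2)$ at $P+\delta\zeta$, and so are their gradients. Hence
\[
\delta^{-1}m(P)\tilde h(P+\delta\zeta)=\xi-\kappa(P)\tau+\sum_{j\in J_P}\frac{y_j}{\alpha_j+\lambda_j\tau-\xi}+O(\delta).
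\]
The conditions $\tilde h(P+\delta\zeta)=0$ thus form a linear system for $y$. Its limit as $\delta\to0$ has a surjective matrix by (a), and has the solution $y=\beta$. So for small $\delta$ there is a solution $y\to\beta$, which is eventually positive. The convergence of the gradients follows by differentiating term by term.
\end{proof}

A \emph{pattern} is a finite sum $g(\xi)=\sum\beta_j/(\alpha_j-\xi)$ with real $\alpha_j$ and $\beta_j>0$. It is \emph{nondegenerate} at distinct real points $y_1,\dots,y_p$ if these are not poles and the matrix $(1/(\alpha_j-y_k))$ has rank $p$.

\begin{lem}\label{l:pattern}
Let $0<\e<1$.
\begin{enumerate}
\item Given $m_1,\dots,m_N>0$ with sum $1$, there are distinct points $\xi_k$ and a pattern $g$, nondegenerate at them, such that
\[
\xi_k+g(\xi_k)=0,\qquad(1-\e)m_k<(1+g'(\xi_k))^{-1}\le m_k.
\]
\item There are finitely many points $\xi_k$, weights $p_k>0$ with sum $1-\e$, and a pattern $g$, nondegenerate at the distinct points $\xi_k-\tau$, $\tau\in\{0,1\}$, such that
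\[
\xi_k+g(\xi_k-\tau)=0,\qquad(1+g'(\xi_k-\tau))^{-1}>p_k,\qquad\tau=0,1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Nondegeneracy can always be arranged at the end. Indeed, if $\alpha_0<y_1<\alpha_1<\dots<y_p<\alpha_p$, then $-\prod(\xi-y_k)/\prod(\xi-\alpha_j)$ is a pattern vanishing at the $y_k$. It is nondegenerate there, because square Cauchy matrices are invertible. We add a small positive multiple of it to $g$.

(i) Choose distinct $\xi_k$ with $\sum m_k\xi_k=0$, and let $\phi=(\sum m_k/(\xi-\xi_k))^{-1}$. This is a rational Herglotz function equal to $\xi+o(1)$ at infinity, so $\phi=\xi+g$ for a pattern $g$. Clearly $\phi(\xi_k)=0$ and $\phi'(\xi_k)=1/m_k$.

(ii) For $N\ge3$ and $1\le k\le N$ let $\xi_k=s+k(1-1/N)$ and $\eta_k=\xi_k-1/N$. These points are distinct, and $\xi_k-1=\eta_{k-1}$ for $k\ge2$. Write
\[
\Theta(\xi)=\prod_k\frac{\xi-\eta_k}{\xi-\xi_k}=1+\sum_k\frac{m_k}{\xi-\xi_k}.
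\]
Then $\sum m_k=\sum(\xi_k-\eta_k)=1$, and
\[
m_k=\frac1N\prod_{j\ne k}\Bigl(1+\frac1{(N-1)(k-j)}\Bigr),\qquad
-\frac1{\Theta'(\eta_k)}=\frac1N\prod_{j\ne k}\Bigl(1-\frac1{(N-1)(k-j)}\Bigr).
\]
Both quantities are positive and equal to $N^{-1}(1+O(N^{-1}\log N))$, uniformly in $k$.

Choose $s$ so that $\sum m_k\xi_k=0$. As in (i), $\phi=1/(\Theta-1)=\xi+g$ for a pattern $g$. We have $\phi(\xi_k)=0$, $\phi'(\xi_k)=1/m_k$, $\phi(\eta_k)=-1$ and $\phi'(\eta_k)=-\Theta'(\eta_k)$. Since $\xi+g(\xi-\tau)=\phi(\xi-\tau)+\tau$, the points $\xi_2,\dots,\xi_N$ and the weights $p_k=(1-\e)/(N-1)$ do the job when $N$ is large.
\end{proof}

\subsection{The inductive step}
Let $T\subset\R$ be finite, and let $\sigma$ be a positive measure with finite support $X$. We say that a finite $h$ \emph{carries} $(\sigma,T)$ if all points of $X\times T$ are zeros of $h$ and $m(x,t)\ge\sigma(\{x\})$ there. In that case $\rho^t\ge\sigma$ for $t\in T$.

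\begin{lem}\label{l:step}
Let $h$ carry $(\sigma,T)$, and let $0<\e<1$. One can add to $h$ finitely many terms, with $\sum b_j<\e$ and $|a_j|\le\max_X|x|+\|K\|\max_T|t|+1$, so that the result carries $(\tilde\sigma,T\cup(T+\delta))$. Here $0<\delta<\e$, the measure $\tilde\sigma$ is supported within distance $\e$ of $X$, and $\tilde\sigma(\R)=(1-\e)^2\sigma(\R)$.
\end{lem}

\begin{proof}
We will use only those unused $j$ for which $\lambda_j\diam T$ is less than half the distance between any two points of $X$. This excludes finitely many indices.

Fix the pattern of Lemma \ref{l:pattern}(ii), and let $n$ be the number of its terms. By nondegeneracy there is $\eta>0$ with the following property. If $0\le\kappa<\eta$ and $1\le\lambda_j'<1+\eta$, then after a small change of the $\beta_j$ the function
\[
H(\xi,\tau)=\xi-\kappa\tau+\sum_j\frac{\beta_j}{\alpha_j+\lambda_j'\tau-\xi}
\]
still vanishes at the points $(\xi_k,0)$ and $(\xi_k,1)$, satisfies (a) there, and has $1/H_\xi>p_k$ there. Passing to $\Lambda H(\xi/\Lambda,\tau)$, we get the same for $\kappa<\eta\Lambda$ and $\lambda_j'\in[\Lambda,(1+\eta)\Lambda)$, with zeros at $(\Lambda\xi_k,\tau)$. Call this the \emph{doubling function at scale $\Lambda$}.

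For each $\Lambda=(1+\eta)^{-l}$, $l\in\mathbb Z$, divide the available eigenvalues in $[\Lambda,(1+\eta)\Lambda)$ into groups of exactly $n|T|$ members, leaving fewer than $n|T|$ over. The leftovers have a finite sum. Since $\sum\lambda_j=\infty$, the sum of the scales $\Lambda$ over all groups is infinite; this is where $\tr K=\infty$ is used. So we can assign to each $x\in X$ its own finite collection of groups, with scales $\Lambda_{x,1},\Lambda_{x,2},\dots$, such that
\[
s_x:=\sum_k\Lambda_{x,k}>\frac2\eta\max_{t\in T}\kappa(x,t).
\]

\emph{Slowing down.} Apply Lemma \ref{l:blow} to $X\times T$, with a small parameter $\delta'$. At $P=(x,t)$ use the pattern of Lemma \ref{l:pattern}(i) for the weights $m_k=\Lambda_{x,k}/s_x$, with $Z_P=\{(\xi_k,0)\}$. For $J_P$ take further indices with $\lambda_j<\eta\min_k\Lambda_{x,k}/4$. Condition (b) holds by our initial restriction on the $\lambda_j$.

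We get zeros $(x_k,t)$, where $x_k=x+\delta'\xi_k$ does not depend on $t\in T$. For small $\delta'$ their masses exceed $(1-\e)m_k\sigma(\{x\})$. As $\delta'\to0$, their velocities tend to
\[
\frac{\kappa(x,t)+\sum_j\lambda_j\beta_j(\alpha_j-\xi_k)^{-2}}{1+g'(\xi_k)}\le m_k\kappa(x,t)+\max_{j\in J_P}\lambda_j<\tfrac34\eta\Lambda_{x,k}.
\]
Fix $\delta'$ so small that the velocities are below $\eta\Lambda_{x,k}$.

\emph{Doubling.} Apply Lemma \ref{l:blow} again, now to the points $(x_k,t)$. Share the $k$th group of $x$ among the $|T|$ points $(x_k,t)$, and use at each of them the doubling function at scale $\Lambda_{x,k}$.

Condition (b) is clear for two points with the same $t$. Let $t\ne t'$. If the two points come from the same $x$, their first coordinates differ by $O(\delta')$, while $\lambda_j|t-t'|$ is bounded below independently of $\delta'$. If they come from different points of $X$, the first coordinates differ by more than $\lambda_j\diam T$. So (b) holds, provided $\delta'$ was small enough.

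For small $\delta$ we obtain zeros $(x_k+\delta\Lambda_{x,k}\xi_l,\,t+\delta\tau)$ for all $t\in T$ and $\tau=0,1$, with $\xi_l$ from Lemma \ref{l:pattern}(ii). Their masses exceed $(1-\e)m_kp_l\sigma(\{x\})$. Let $\tilde\sigma$ give this weight to the point $x_k+\delta\Lambda_{x,k}\xi_l$. The remaining requirements hold when $\delta'$ and then $\delta$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The function $h_0=z-t\lambda_0$ carries $(\sigma_0,\{0\})$, where $\sigma_0$ is the unit mass at $0$. Apply Lemma \ref{l:step} repeatedly, with parameters $\e_n$, $n\ge1$. We obtain numbers $\delta_n$ and functions $h_n$ carrying $(\sigma_n,T_n)$. Let $X_n$ be the support of $\sigma_n$. Take $\e_1=1/4$ and
\[
\e_{n+1}<\min\bigl(\delta_n/3,\ 2^{-n}/|X_n|\bigr).
\]
The $a_j$ stay bounded and $\sum b_j<\infty$. Setting $a_j=0$ for the indices that are never used, we get a bounded operator $A$ and its function \eqref{h}.

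Let $\nu$ be a weak limit point of $(\sigma_n)$. Its total mass is $\prod(1-\e_n)^2>0$. For every $n$ it is supported within distance $2\e_{n+1}$ of $X_n$, hence on a set of length at most $4\cdot2^{-n}$. So $\nu$ is singular.

The set $T=\{\sum\theta_n\delta_n:\theta_n\in\{0,1\}\}$ is a Cantor set. If $t\in T$, its partial sums $t_n$ belong to $T_n$, and $h_n(z,t_n)\to h(z,t)$ for non-real $z$. So the probability measures with the Cauchy transforms $-1/h_n(\cdot,t_n)$ converge weakly to $\rho^t$. They dominate $\sigma_n$, and therefore $\rho^t\ge\nu$. Since $e_0\in\Ran K$, the theorem follows.
\end{proof}

\end{document}
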